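\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=0.9in]{geometry}

\title{Unbounded Entropy in Four Dimensional Cosmologies\\ with Positive Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We disprove the $N$-bound in four dimensions. For every $\Lambda>0$ there is a globally hyperbolic universe, containing only a magnetic field and a perfect fluid, whose causal diamonds hold arbitrarily large entropy. The diamonds have bounded curvature, and the dominant energy condition and the covariant entropy bound hold in them. We also show that a diamond can have arbitrarily larger area than a diamond containing it, contrary to the rules of Holographic Space-time.
\end{abstract}

\section{Introduction}

Bekenstein's relation between entropy and area \cite{bek} entered cosmology by two routes. Gibbons and Hawking \cite{gh} found that de Sitter (dS) space has the entropy
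\begin{equation} N=3\pi/\Lambda \end{equation}
in Planck units. Fischler and Susskind \cite{fs}, and then Bousso \cite{ceb}, proposed that area bounds the entropy on a contracting null surface. Banks and Fischler drew the inference that a positive cosmological constant signals a finite number of quantum states \cite{lambdaN}. In their review \cite{bf}, each causal diamond has a Hilbert space whose dimension is fixed by the largest area on its boundary. The sign of $\Lambda$ governs that area: it stays finite for $\Lambda>0$, and diverges at finite proper time for $\Lambda<0$. These ideas are the basis of Holographic Space-time (HST) \cite{bf,hst}.

Bousso turned the inference into a precise conjecture, the $N$-bound: in any universe with $\Lambda>0$, whatever its matter content or fate, no causal diamond contains more entropy than $N$ \cite{nbound}. He derived it for spherically symmetric diamonds from the covariant entropy bound and the generalized second law, and expected that the symmetry could be dropped. Area comparison theorems for spherically symmetric diamonds were later given in \cite{bgs}.

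Bousso, DeWolfe and Myers \cite{bdm} found counterexamples in more than four dimensions. Their solutions are flux compactifications $(A)dS_p\times S^q$, and the violations need $p>2$. Unbounded entropy comes from large black holes in the $AdS_p$ factor, so the method gives nothing for $AdS_2\times S^2$. A violation was reported for four dimensional NUT charged spaces in \cite{cgm}. That entropy is defined by a Gibbs-Duhem relation outside the cosmological horizon, and is not the entropy of a causal diamond. To our knowledge the original, four dimensional conjecture has remained open.

We show that it is false. There are three results.

\begin{itemize}
\item With $\Lambda>0$, the area of a diamond can diverge at finite proper time. This happens even in vacuum (Section 3).

\item Outside an extremal charged black hole in dS space, diamonds of arbitrarily large area sit inside diamonds of bounded area (Section 4).

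\item The large area can be filled with entropy. For every $\Lambda>0$ there is a solution of the Einstein-Maxwell-Euler equations in which the matter entropy of causal diamonds is unbounded (Section 5).
\end{itemize}

The last is the main result, and it includes the back reaction of the matter exactly. The mechanism uses an old fact: there is no particle horizon along a direction whose scale factor vanishes linearly in time \cite{misner}. Anisotropic cosmologies were used by Masoumi and Mathur \cite{mm} to challenge the covariant entropy bound. In our diamonds that bound is obeyed.

\section{The Bousso Bound and the $N$-Bound}

We set $G=\hbar=c=1$ and use Gaussian units. A causal diamond is a set $D=J^+(p)\cap J^-(q)$. Its boundary consists of a bottom cone and a top cone, which meet at the {\it edge}.

The holographic screen of \cite{bf} is the largest leaf of a foliation of this boundary. Its area is at least that of the edge. It is at most the supremum of the areas of all {\it cuts}, by which we mean space-like surfaces in the boundary that meet each null generator at most once. Our lower bounds will be for the edge and our upper bound will be for all cuts, so the choice of foliation plays no role.

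The entropy $S(D)$ of a diamond is the entropy passing through its top cone \cite{nbound}. We count only matter entropy, carried by a conserved current $su^a$. Adding horizon entropy would strengthen the violation. The $N$-bound then asserts that $S(D)\le N$.

A light-sheet is a null hypersurface whose generators leave a surface of area $A$ orthogonally and have non-positive expansion. Let $v$ be an affine parameter on the generators, $k^a$ their tangent, and ${\cal A}(v)\le1$ the factor by which the area element has shrunk. The entropy on the light-sheet is \cite{fmw}
\begin{equation}\label{flux} S=\int dA\int dv\; s\,|u\cdot k|\,{\cal A}\ \le\ A\,\sup_{\rm generators}\int dv\; s\,|u\cdot k| . \end{equation}
The covariant entropy bound is the statement $S\le A/4$. To pass from it to the $N$-bound one has to know that $\Lambda$ limits the area of a diamond. In \cite{nbound} this comes from Birkhoff's theorem. It is the step that fails without spherical symmetry.

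\section{The Area of a Diamond}

The Bertotti-Robinson solution \cite{br} of the Einstein-Maxwell equations is $AdS_2\times S^2$ with uniform magnetic flux through the sphere. Let $L$ be the $AdS_2$ radius, and define
\begin{equation} \lambda=\Lambda L^2,\qquad \omega=\sqrt{1+2\lambda} . \end{equation}
The sphere has radius $L/\omega$, and the field strength is $\sqrt{1+\lambda}/L$. We use the cosmological patch $|t|<\pi/2$ of $AdS_2$, in which
\begin{equation}\label{BR} ds^2=L^2\Big[-dt^2+dx^2+\cos^2t\,dz^2+\frac{\sin^2\omega x}{\omega^2}\,d\phi^2\Big],\qquad z\in\mathbb R,\quad 0\le x\le\pi/\omega . \end{equation}
For any $\Lambda>0$ we can choose $L$ so that $\lambda<3/2$. Then $1<\omega<2$, and the circle $x=\pi/2$ lies short of the south pole.

Let $D_\tau$ be the diamond with tips at $t=\pm\tau$ on the geodesic $x=z=0$, where $0<\tau<\pi/2$. We will often need the conformal time of $AdS_2$,
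\begin{equation}\label{eta} \eta(\tau)=\int_0^\tau\frac{dt}{\cos t},\qquad \cosh\eta(\tau)=\frac1{\cos\tau},\qquad \eta(\tau)=\ln\frac{1}{\pi/2-\tau}+O(1) . \end{equation}

In a product space-time, a point is causally related to a tip when the $AdS_2$ proper time between them is at least their distance on the sphere. The proper times $L\sigma_\pm$ from $(t,z)$ to the two tips obey
\begin{equation} \cos\sigma_\pm=\cos t\cos\tau\cosh z\pm\sin t\sin\tau . \end{equation}
The edge is the set $\sigma_+=\sigma_-=x$, which is
\begin{equation}\label{edge} t=0,\qquad \cos x=\cos\tau\cosh z,\qquad |z|\le\eta(\tau) . \end{equation}
This is a smooth two-sphere. As $\tau\to\pi/2$ it becomes a long tube of coordinate radius $\pi/2$, closed at both ends.

Differentiating (\ref{edge}) gives $\sin^2x\,[1+(dx/dz)^2]=\sin^2\tau$. The area of the edge is therefore
\begin{equation}\label{area} A_\tau=2\pi L^2\sin\tau\int_{-\eta(\tau)}^{\eta(\tau)}\frac{\sin\omega x}{\omega\sin x}\,dz\ \ge\ 4\pi L^2\,\frac{\sin(\pi\omega/2)}{\omega}\,\eta(\tau)\sin\tau . \end{equation}
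The inequality holds because the logarithmic derivative of the integrand with respect to $x$ is $\omega\cot\omega x-\cot x\le0$. Thus $A_\tau$ diverges as the proper time between the tips approaches $\pi L$. Every one of these diamonds is compact, and none reaches the boundary of $AdS_2$.

The magnetic field is not essential for this. The near horizon geometry of an extremal Kerr-dS black hole is a vacuum solution with $\Lambda>0$, of the form \cite{nhek}
\begin{equation} ds^2=\Omega_1(x)^2\big[-dt^2+dx^2+\cos^2t\,dz^2\big]+\Omega_2(x)^2\,(d\phi+k\sin t\,dz)^2 . \end{equation}
Here $k$ is a constant, $\Omega_1>0$, and $\Omega_2$ vanishes only at the poles $x=0$ and $x=x_{\max}$. For black holes much smaller than the dS radius, $x_{\max}$ is close to $\pi$. Causal curves project to causal curves of the bracketed metric, and these lift horizontally to causal curves. The tips lie on the axis, so the diamond is invariant under rotations in $\phi$, and its edge is again (\ref{edge}). Its area is at least $2\pi\int\Omega_1\Omega_2\,dz$, which diverges as $\tau\to\pi/2$.

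\section{Nested Diamonds in the HST Formalism}

In HST the logarithm of the dimension of a diamond's Hilbert space is a quarter of the area of its screen. When $D_1\subset D_2$, the Hilbert space of $D_1$ is a tensor factor of that of $D_2$ \cite{bf}. Together these rules require the area to increase under inclusion. We now show that it does not, even in the region accessible to a static observer in an asymptotically dS universe.

The extremal Reissner-Nordstr\"om-dS metric \cite{romans} with horizon radius $r$ is
\begin{equation}\label{RN} ds^2=-f\,dt^2+\frac{dR^2}{f}+R^2d\Omega^2,\qquad f=\frac{(R-r)^2}{R^2}\Big[1-\frac\Lambda3(R^2+2rR+3r^2)\Big] . \end{equation}
We take $0<\Lambda r^2<3/8$ and work in the static region $r<R<r_c$, where $r_c$ is the cosmological horizon. Let $f$ attain its maximum $f_1$ at $R=R_1$. A static world line $\gamma$ at this radius is a geodesic.

\medskip\noindent{\bf Theorem 1.} {\it There is a constant $A_*$ such that every cut of every diamond with tips on $\gamma$ has area at most $A_*$. For every $K$, one of these diamonds contains a diamond whose edge is a smooth sphere of area greater than $KA_*$.}\medskip

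For the upper bound, consider a generator leaving a tip on $\gamma$, with unit Killing energy and angular momentum $J$. If $\theta$ is the angle it has swept out, then
\begin{equation} \Big(\frac{dR}{dv}\Big)^2=1-\frac{J^2f}{R^2},\qquad \frac{d\theta}{dv}=\frac{J}{R^2} . \end{equation}
Put $J_0^2=3r^2/(4f_1)$. If $J\le J_0$ then $|dR/dv|\ge1/2$, and the ray leaves the static region before $v=2r_c$. If $J>J_0$ and the ray stays in the static region, it reaches $\theta=\pi$ before $v=\pi r_c^2/J_0$. There it meets its rotated copies and leaves the boundary of the diamond. So every generator has affine length at most $v_*=\max(2r_c,\pi r_c^2/J_0)$.

By the Raychaudhuri equation and the null energy condition, the square root of the area element is concave in $v$. The area per unit solid angle at the tip is therefore at most its flat space value $v^2/f_1$. Adding the two cones, we may take $A_*=8\pi v_*^2/f_1$.

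For the lower bound we go down the throat. Define $L^2=r^2/(1-2\Lambda r^2)$, so that $L/r=\omega<2$, and substitute $R=r+L^2/(\mu\zeta)$ and $t=\mu\hat t$. As $\mu\to\infty$, the metric converges smoothly on compact subsets of $\zeta>0$ to
\begin{equation} \frac{L^2}{\zeta^2}(-d\hat t^2+d\zeta^2)+r^2d\Omega^2 . \end{equation}
This is the solution of Section 3 in Poincar\'e coordinates. The two points $(\hat t,\zeta)=(\pm\tan\tau,\sec\tau)$ at the north pole lie on a geodesic, a proper time $2L\tau$ apart. In the limiting metric their diamond is a copy of $D_\tau$, contained in the compact range $|\zeta-\sec\tau|\le\tan\tau$.

We must check that the area of the edge converges. In a static space-time, the edge of a diamond with tips on one static world line is a distance sphere of the optical metric $g_{ij}/|g_{\hat t\hat t}|$. Here its radius is $\tan\tau$. In the limiting metric each generator reaches the edge after a distance $x<\pi/2$ on the sphere and an equal proper time in $AdS_2$, in units of $L$. Both are short of the refocusing values $\pi/\omega$ and $\pi$. Hence the optical exponential map embeds the closed ball of radius $\tan\tau$.

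Being an embedding of a compact ball is an open condition, so it persists for large $\mu$. By the Gauss lemma the distance sphere is then the image of the boundary of the ball; in particular, no path outside the ball gives a short cut. The edges thus converge smoothly to (\ref{edge}), and their areas converge to $A_\tau$.

Choose $\tau$ with $A_\tau>KA_*$, and then take $\mu$ large. The resulting tips are at finite optical distance from $\gamma$. A sufficiently long diamond on $\gamma$ contains both tips, and therefore the whole diamond between them. This proves Theorem 1.

For given $K$, exact extremality is unnecessary. The small diamond is compact, and our value of $A_*$ stays bounded near extremality, so the same conclusion holds for all black holes close enough to the extremal one.

\section{A Cosmology with Unbounded Entropy}

Large area alone does not violate the $N$-bound. We have to put matter in the tube (\ref{edge}), and two things stand in the way. Matter on the axis would be compressed to infinite density as $t\to\pm\pi/2$. Matter elsewhere produces a gravitational field, which could spoil the refocusing that makes the tube long.

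We avoid both by placing the matter near $x=\pi/2$ and solving the field equations outward in $x$, from a time-like surface. The region around the axis then remains exactly (\ref{BR}) at all times. Since the diamonds are very thin in time near $x=\pi/2$, a local solution is all we need.

Our matter is an electrically neutral, isentropic perfect fluid whose pressure vanishes at a positive density $\rho_0$. We assume that $P(\rho)$ is analytic near $\rho_0$, that $0<dP/d\rho\le1$ there, and that the entropy density at $\rho_0$ is $s_0>0$. We call such a fluid a {\it liquid}.

\medskip\noindent{\bf Theorem 2.} {\it Fix $\Lambda>0$ and any liquid. There is a globally hyperbolic solution of the Einstein-Maxwell-Euler equations, with complete Cauchy surface $S^2\times\mathbb R$, non-negative pressure and matter obeying the dominant energy condition, which contains nested compact diamonds $D_\tau$, $0<\tau<\pi/2$, with tips on one geodesic, such that:
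\begin{itemize}
\item[(i)] For a constant ${\cal S}>0$,
\begin{equation}\label{main} S(D_\tau)=2\,{\cal S}\ln\frac1{\pi/2-\tau}+O(1)\qquad\hbox{as }\tau\to\pi/2 . \end{equation}
\item[(ii)] The density, the field strength and the curvature are bounded on $W=\bigcup_\tau D_\tau$.
\item[(iii)] No light-sheet of a surface of area $A$ carries more entropy than $A/4$ within $W$.
\end{itemize}
For every $K$ there is also a spatially closed solution containing a diamond with $S>KN$.}\medskip

The bounds in (ii) refer to the orthonormal frame of the coordinates below. The metric is $C^{1,1}$, and is smooth on either side of the surface of the liquid. The density jumps there, as it does at the surface of a star, and there is no surface layer. The proof occupies the next four subsections.

\subsection{The equations}

Define the normalized enthalpy $h=\exp\int_{\rho_0}^\rho dP/(\rho+P)$, and write $P=\rho_0\Pi(h)$. Then $\Pi$ is analytic near $h=1$, with $\Pi(1)=0$ and $\Pi'(1)=1$, and
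\begin{equation} \rho=\rho_0(h\Pi'-\Pi),\qquad s=s_0\Pi' . \end{equation}
We look for a solution of the form
\begin{equation}\label{ansatz} ds^2=L^2\big[e^{2\nu}(-dt^2+dx^2)+e^{2\alpha}dz^2+e^{2\beta}d\phi^2\big],\qquad F=L\,d\psi\wedge d\phi,\qquad hu_a=-L\,\partial_a\chi , \end{equation}
where $\nu,\alpha,\beta,\psi,\chi$ depend only on $t$ and $x$. The last relation is the usual potential description of irrotational flow. It gives $h^2=e^{-2\nu}(\chi_t^2-\chi_x^2)$, and it reduces the Euler equations to $\nabla_a(su^a)=0$.

Write $\Box=-\partial_t^2+\partial_x^2$ and $\langle a,b\rangle=-a_tb_t+a_xb_x$, and put
\begin{equation} \epsilon=\rho_0L^2,\qquad \hat\rho=\epsilon(h\Pi'-\Pi),\qquad \hat P=\epsilon\Pi,\qquad {\cal B}=e^{-2\nu-2\beta}\langle\psi,\psi\rangle . \end{equation}
Einstein's equations say that $E_{ab}=R_{ab}-\Lambda g_{ab}-8\pi(T_{ab}-\frac12Tg_{ab})$ vanishes. We first impose $E_{zz}=0$, $E_{\phi\phi}=0$ and $E_{xx}=E_{tt}$, together with the Maxwell and Euler equations. In that order, they read
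\begin{align}
\Box\alpha+\langle\alpha,\alpha+\beta\rangle&=-e^{2\nu}\big[\lambda-{\cal B}+4\pi(\hat\rho-\hat P)\big],\label{e1}\\
\Box\beta+\langle\beta,\alpha+\beta\rangle&=-e^{2\nu}\big[\lambda+{\cal B}+4\pi(\hat\rho-\hat P)\big],\label{e2}\\
\Box(2\nu+\alpha+\beta)+\langle\alpha,\alpha\rangle+\langle\beta,\beta\rangle&=-e^{2\nu}\big[2\lambda-16\pi\hat P\big],\label{e3}\\
\Box\psi+\langle\alpha-\beta,\psi\rangle&=0,\label{e4}\\
\Box\chi+\langle\alpha+\beta+\ln(\Pi'/h),\chi\rangle&=0.\label{e5}
\end{align}
When $\epsilon=0$ the first four equations do not involve $\chi$. They are then solved by the background (\ref{BR}), for which
\begin{equation}\label{bg} \nu=0,\qquad e^\alpha=\cos t,\qquad e^\beta=\frac{\sin\omega x}{\omega},\qquad \psi=-\frac{\sqrt{1+\lambda}}{\omega^2}\cos\omega x . \end{equation}

\subsection{The surface of the liquid}

For small $\delta>0$, define
\begin{equation} y=x-\frac\pi2+\delta+\frac{t^2}2 . \end{equation}
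The liquid will lie on the side $y\ge0$ of the surface $\Gamma=\{y=0\}$, which is time-like for $|t|<1$. The term $t^2/2$ accelerates $\Gamma$ toward the axis, and this will make the pressure positive.

On $\Gamma$ we give $\nu,\alpha,\beta,\psi$ and their first derivatives the background values (\ref{bg}). We set $\chi=\int_0^t\sqrt{1-t'^2}\,dt'$, the proper time along $\Gamma$, and take its normal derivative to vanish. Then $u^a$ is tangent to $\Gamma$ and $h=1$ on it. Thus $P=0$ on $\Gamma$, as required at a free surface.

In the coordinates $(t,y)$, equations (\ref{e1})--(\ref{e5}) are an analytic quasilinear system of second order. At $t=y=0$ we have $\chi_x=0$ and $\partial y/\partial t=0$. The second $y$ derivatives therefore enter the five equations at that point as
\begin{equation} \alpha_{yy},\qquad \beta_{yy},\qquad 2\nu_{yy}+\alpha_{yy}+\beta_{yy},\qquad \psi_{yy},\qquad \chi_{yy} , \end{equation}
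and we can solve for them nearby. We apply the Cauchy-Kovalevskaya theorem, treating $\epsilon,\lambda,\delta$ as additional independent variables. It gives a number $b>0$ and a unique solution, analytic in all five variables on a neighborhood of the cube
\begin{equation}\label{cube} |t|,\ |y|,\ |\epsilon|,\ |\lambda|,\ |\delta|\ \le\ b . \end{equation}
It matters that $b$ does not depend on $\delta$.

Uniqueness has two consequences. First, $\nu,\alpha,\beta,\psi$ are even in $t$, and $\chi$ is odd. Second, these four functions equal (\ref{bg}) at $\epsilon=0$. On the cube they therefore differ from (\ref{bg}) by $O(\epsilon)$, as do their derivatives of any fixed order.

Next we check the remaining Einstein equations. Off-diagonal components of $E_{ab}$ with a $z$ or $\phi$ index vanish by reflection symmetry. By (\ref{e1})--(\ref{e3}), $E_{ab}$ is traceless, so it equals $G_{ab}+\Lambda g_{ab}-8\pi T_{ab}$. By (\ref{e4}), (\ref{e5}) and the Bianchi identity it is conserved. In terms of $X=e^{\alpha+\beta}E_{xx}$ and $Y=e^{\alpha+\beta}E_{tx}$, conservation reads
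\begin{equation}\label{prop} X_t=Y_x,\qquad Y_t=X_x . \end{equation}

Let $n^a$ be the normal to $\Gamma$. By the Gauss and Codazzi equations, $G_{ab}n^b$ is determined by the induced metric and the extrinsic curvature of $\Gamma$. These agree with the background, and so does $F$. The liquid contributes nothing to $T_{ab}n^b$, because $P=0$ and $u\cdot n=0$. Hence $E_{ab}n^b=0$ on $\Gamma$. Since $n^a$ is not null, this gives $X=Y=0$ on $\Gamma$. The only analytic solution of (\ref{prop}) with these data is zero, so all of Einstein's equations hold.

It remains to find the sign of the pressure. By the Euler equations, the acceleration of a flow line is minus the gradient of $\ln h$, projected orthogonally to $u^a$. The flow lines in $\Gamma$ have $d^2x/dt^2=-1$, so $h_y=1$ at $t=y=0$. At the same point $(\Pi'/h)(|\chi_t|+|\chi_x|)=1$. After decreasing $b$, we may assume that throughout the cube our hypotheses on $P(\rho)$ apply and
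\begin{equation}\label{est} h_y>0,\qquad \frac{\Pi'}{h}\big(|\chi_t|+|\chi_x|\big)\le2 . \end{equation}
Then $h>1$ and $0<P<\rho$ for $y>0$. The liquid obeys the dominant energy condition, and so does the Maxwell field.

\subsection{Completing the universe}

Fix $\delta=\min(b/4,1/10)$. From now on we make $\epsilon=\rho_0L^2$ and $\lambda=\Lambda L^2$ small by choosing $L$ small. Consider the region
\begin{equation} U=\{\,|t|<\pi/2,\quad x+|t|<\pi/2+\delta\,\} . \end{equation}
In $U$ we have $y<2\delta-(|t|-t^2/2)$. The concave function $t-t^2/2$ exceeds $2\delta$ at $t=3\delta$ and at $t=\pi/2$, and hence in between. So the part of $U$ with $y\ge0$ lies in
\begin{equation}\label{layer} |t|<3\delta,\qquad 0\le y<2\delta , \end{equation}
which is inside the cube. We use the liquid solution on this part of $U$, and the background (\ref{BR}) on the rest. The metric and $\psi$ are $C^{1,1}$ across $\Gamma$, and no fluid momentum or entropy flows through it. The field equations therefore hold on $U$ without surface terms.

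We now extend the data at $t=0$ over the whole sphere. For $x\le\pi/2+\delta$ they are already given. By the parity in $t$, the extrinsic curvature, the electric field and the fluid velocity vanish there. We take them to vanish everywhere, which solves the momentum constraint and Gauss's law.

For small $\lambda$ the south pole $x=\pi/\omega$ lies beyond $\pi/2+2\delta$. On the interval $\pi/2+\delta\le x\le\pi/2+2\delta$, use a fixed smooth cutoff function to interpolate $\nu,\alpha,\beta$ from the liquid solution to (\ref{bg}), and $h$ to a constant slightly larger than $1$. Keep these final forms up to the south pole. The liquid then fills $x\ge\pi/2-\delta$. The spatial metric is complete, and differs from the background by $O(\epsilon)$ in $C^2$ on the liquid side of $\Gamma$. Its scalar curvature, in units of $L^{-2}$, is ${\cal R}=2\omega^2+O(\epsilon)$.

We solve the Hamiltonian constraint by choosing the magnetic field:
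\begin{equation} F=L\,B(x)\,e^{\nu+\beta}dx\wedge d\phi,\qquad B^2=\tfrac12{\cal R}-\lambda-8\pi\hat\rho=1+\lambda+O(\epsilon) . \end{equation}
For small $\epsilon$ the right side is positive, and we take $B>0$. This two-form is closed. It is smooth at the south pole, where $B$ is constant. It agrees with the previous field for $x\le\pi/2+\delta$, because the constraint already holds there. All the constraints are now satisfied.

For $x>\pi/2$ the data are smooth, with $\rho+P>0$ and $0<dP/d\rho\le1$. Such data have a globally hyperbolic development, which is locally unique \cite{cb}. Near the overlap $\pi/2<x<\pi/2+\delta$ this development agrees with $U$. We take it thin enough in time that $P$ stays positive, and join it to $U$. This is the space-time of Theorem 2, and $t=0$ is a Cauchy surface for it.

Let $D_\tau$ again be the diamond with tips at $t=\pm\tau$, $x=z=0$. Causal curves in $U$ obey
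\begin{equation}\label{cone} |dx|\le|dt|,\qquad |dz|\le e^{\nu-\alpha}|dt| . \end{equation}
A causal curve followed from either tip toward $t=0$ therefore stays in a fixed compact subset of $U$, in which $x+|t|\le\tau$. Thus $D_\tau\subset U$, and the diamond is the same in every larger development of the data, including a maximal one.

Every point of $W$ lies either in the exact background or in the bounded range (\ref{layer}), where the solution is analytic and independent of $z$. This proves (ii).

\subsection{The entropy}

Reflection in $t$ exchanges the tips. The past of the upper tip thus meets the slice $t=0$ exactly in $D_\tau\cap\{t=0\}$. Since $su^a$ is conserved, the entropy on this set equals the entropy through the top cone. Let $\ell_\tau(x)$ be the length of the range of $z$ that the set contains at given $x$. Then
\begin{equation}\label{Sint} S(D_\tau)=\int_{\pi/2-\delta}^{\pi/2}m(x)\,\ell_\tau(x)\,dx,\qquad m(x)=2\pi L^3\,s\,e^{\nu+\alpha+\beta}\big|_{t=0} . \end{equation}
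The function $m$ is positive, bounded and independent of $\tau$. Let ${\cal S}$ be its integral over this interval.

Take a point at $t=0$ with $x\le\tau$. A null curve at fixed $z$ and $\phi$ runs from it to the axis and arrives at time $t=x$. This is exact, because the metric (\ref{ansatz}) is conformally flat in the $(t,x)$ plane on both sides of $\Gamma$. The axis is exactly $AdS_2$. A causal curve along it can continue to the upper tip provided $|z|\le\eta(\tau)-\eta(x)$. Hence
\begin{equation} \ell_\tau(x)\ge2\eta(\tau)-2\eta(x) . \end{equation}
This also holds for $\tau<x<\pi/2$, where the right side is negative.

In the other direction, $e^{\nu-\alpha}$ equals $1/\cos t$ outside the liquid and is bounded inside it. So (\ref{cone}) gives $\ell_\tau(x)\le2\eta(\tau)+C$, with $C$ independent of $\tau$. Inserting both estimates in (\ref{Sint}),
\begin{equation} 2{\cal S}\,\eta(\tau)-2\int_{\pi/2-\delta}^{\pi/2}m(x)\,\eta(x)\,dx\ \le\ S(D_\tau)\ \le\ 2{\cal S}\,\eta(\tau)+C{\cal S} . \end{equation}
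The integral on the left converges, since $\eta$ diverges only logarithmically. With (\ref{eta}), this proves (i).

For (iii), consider any generator of any light-sheet. Where it passes through the liquid in $W$, equations (\ref{ansatz}), (\ref{est}) and (\ref{cone}) give
\begin{equation} s\,|u\cdot k|\,dv=s_0L\,\frac{\Pi'}{h}\,|d\chi|\le2s_0L\,|dt| . \end{equation}
The time $t$ is monotonic along the generator, and the liquid in $W$ is confined to $|t|<3\delta$. By (\ref{flux}), $S/A\le12\,\delta\,s_0L$. This is less than $1/4$ once $s_0L\le1/5$, which is our last requirement on $L$.

Finally, given $K$, choose $\tau$ with $S(D_\tau)>KN$. Identify $z$ periodically, with a period longer than the extent of $D_\tau$ in $z$. The Cauchy surface becomes $S^2\times S^1$, and $D_\tau$ maps injectively into the diamond between the images of its tips. That diamond has entropy greater than $KN$. This completes the proof of Theorem 2.

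\subsection{The semiclassical regime}

Theorem 2 is a statement about classical gravity with a hydrodynamic entropy current. Signals from the far ends of the tube reach the upper tip with a blueshift of order $e^{\eta(\tau)}$. For a familiar liquid and a realistic $\Lambda$, the value $\eta\simeq N/(2{\cal S})$ needed to exceed $N$ is enormous. One might therefore hope that a Planck scale cutoff restores the bound. It does not do so for the kind of matter used in holographic cosmology.

That cosmology combines a $P=\rho$ fluid, whose entropy density is proportional to the square root of its energy density, with vacuum energy \cite{bf}. The corresponding liquid is
\begin{equation} P=\rho-\rho_0,\qquad s=\kappa\sqrt{\rho+P},\qquad \Pi(h)=\tfrac12(h^2-1) . \end{equation}
This equation of state is Christodoulou's hard phase \cite{chr}. It describes a $P=\rho$ fluid confined to a phase whose vacuum energy is higher by $\rho_0/2$, so $\Lambda$ is still the lowest vacuum energy.

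Fix $\kappa>0$. Fix $\epsilon,\lambda>0$ small enough for the construction above, with $\kappa\sqrt\epsilon\le1/5$. For each $\Lambda$ put $L^2=\lambda/\Lambda$ and $\rho_0=\epsilon/L^2$. The functions $\nu,\alpha,\beta,\psi,\chi$ are then independent of $\Lambda$, and so is $s_0L=\kappa\sqrt\epsilon$. By (\ref{Sint}), $S(D_\tau)$ is proportional to $s_0L^3=\kappa\sqrt\epsilon\,\lambda/\Lambda$. The ratio $S(D_\tau)/N$ is therefore independent of $\Lambda$.

It follows that a single value of $\tau$ gives $S(D_\tau)>KN$ for all $\Lambda>0$. As $\Lambda\to0$, every length in the diamond grows like $\Lambda^{-1/2}$ in Planck units, while every relative boost stays fixed. Thus the bound is violated by any prescribed factor arbitrarily far from the Planck scale.

One can also keep the fluid within the range of hydrodynamics. Its temperature is $(\rho+P)/s\ge\sqrt\epsilon/(\kappa L)$, and $\epsilon$ can be chosen independently of $\kappa\le1$. For $\kappa\ll\delta\sqrt\epsilon$ the thermal wavelength is much smaller than the thickness $\delta L$ of the liquid inside the diamond.

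\section{Conclusions}

In four dimensions, no function of $\Lambda$ bounds the area or the entropy of a causal diamond. Spherical symmetry was essential to the argument of \cite{nbound}. The extra dimensions of \cite{bdm} were not essential to its failure, and the only flux needed is an ordinary magnetic field. The covariant entropy bound survives, because the area grows along with the entropy.

This limits the general form of the proposal in \cite{bf} in two ways. By Theorem 2, Hilbert spaces large enough to describe the matter in a diamond cannot have a dimension bounded in terms of $\Lambda$ alone. By Theorem 1, the area rule for dimensions and the tensor factor rule for nested diamonds cannot both hold for all diamonds, even outside a black hole in dS space. If nesting is kept, the area of the screen must be treated as an upper bound that need not be saturated.

The spherically symmetric diamonds of the homogeneous HST cosmologies are not affected. Nor is the argument from the generalized second law, which bounds the entropy seen by an observer who ends in empty dS space \cite{lambdaN,nbound}. We do not claim such a future for the observer of Theorem 2. Our solutions are also special, since their data were prescribed on the surface of the liquid, and we have not studied their stability. It remains open whether black holes can take the place of the liquid in Section 5.

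\end{document}
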